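\documentclass{amsproc}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Ww}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Recurrent affine connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all torsion-free affine connections whose curvature tensor is recurrent but not parallel. The dimension $n$ is arbitrary, and no compatible metric or conformal structure is assumed. We list the holonomy algebras and give normal forms valid around every point. If the holonomy algebra is one-dimensional, the normal form contains one function of two variables. Otherwise it contains one function of one variable, and we find when two such functions define equivalent connections. A complete simply connected space of this kind is diffeomorphic to $\Real^n$, or is the affine product of a 2-sphere and a flat space. The classification disproves Wong's conjecture that the recurrence form is closed whenever the Ricci tensor is symmetric. We describe all counterexamples locally and construct compact ones in each dimension $n\geq 3$. Finally, we show that the non-closed recurrent Lorentzian Einstein-Weyl spaces depend on only one function of one variable, and we give a complete local invariant for them.
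\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An affine connection $\nabla$ on a manifold $M$ is called recurrent if its curvature tensor satisfies
\begin{equation}\label{rec}\nabla R=\theta\otimes R\end{equation}
for a 1-form $\theta$. Throughout, $M$ is smooth, connected and of dimension $n\geq2$, and $\nabla$ is torsion-free and not flat. The case $\theta\equiv0$ is that of locally symmetric spaces, which Cartan reduced to Lie theory. If $\theta\not\equiv 0$, we call $(M,\nabla)$ \emph{properly recurrent}.

Equation \eqref{rec} has been solved under various additional assumptions. Walker \cite{Walker} solved it for Levi-Civita connections, and Galaev \cite{Galaev} later treated the Lorentzian case by means of holonomy. Wong and Yano \cite{WY} considered projectively flat connections. Wong developed the general theory in \cite{W61,W62} and found the recurrent surfaces in \cite{W64}. Dikarev, Galaev and Schneider \cite{DGS} described the recurrent Lorentzian Weyl connections, and their paper is the starting point of this one. For metrics satisfying conditions of higher order, see \cite{Sen24,Sen26}. As far as we know, no classification without an additional assumption was available for $n\geq3$. The purpose of this paper is to give one.

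We first fix the algebraic notation. Let $V=\Real e\oplus W$ be a vector space of dimension $n$, and define $\lambda\in V^*$ by $\lambda(e)=1$, $\lambda(W)=0$. A commutative bilinear product on $W$, a form $a\in W^*$ and an endomorphism $B$ of $W$ define a linear map $A:W\to\gl(V)$ and an algebraic curvature tensor $R_A$ by
\begin{equation}\label{defA}
A(X)Y=XY,\quad A(X)e=a(X)e+BX,\qquad R_A(X,Y)=0,\quad R_A(X,e)=A(X),
\end{equation}
where $X,Y\in W$. In Section \ref{sec:hol} we find the holonomy algebras.

\begin{theorem}\label{Thhol}
Let $(M,\nabla)$ be properly recurrent, with holonomy algebra $\g$ of dimension $r$. If $r=1$, then $\g=\Real E$ for an endomorphism $E$ of rank $1$ or $2$. If $r\geq2$, then $\g=A(W)$, and at each point $R$ is linearly equivalent to a multiple of $R_A$, where $A$ has one of the following types.
\begin{itemize}
\item[\bf I.] $a=0$, and $(XY)Z=0$, $B(XY)=0$, $X(BY)=Y(BX)$ for all $X,Y,Z\in W$.
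\item[\bf II.] $a\neq0$, $B=0$, and $(XY)Z=0$, $a(XY)=0$ for all $X,Y,Z\in W$.
\item[\bf III$_\kappa$.] $W=W_0\oplus W_1\oplus W_2$ with $W_2=\Real e_2$ and $\dim W_1=r-1$, and
$$e_2X=jX\ \ (X\in W_j),\qquad W_1W_1\subset W_0,\qquad W_0W=0,\qquad BW_0=0,\qquad a=\kappa s.$$
Here $\kappa\in\Real$, and $s\in W^*$ is defined by $s(e_2)=1$, $s(W_0\oplus W_1)=0$. The map $B$ vanishes, except that the following is allowed:
$$\begin{array}{lll}
\kappa=0:& Be_2\in W_0,\ \ BW_1=0;\\
\kappa=1:& Be_2\in W_1,\ \ BW_1\subset W_0,& (Be_2)W_1=0;\\
\kappa=2:& Be_2=0,\ \ BW_1\subset W_1,& \tr B=0,\ \ X(BY)=Y(BX)\text{ on }W_1;\\
\kappa=3:& Be_2=0,\ \ BW_1\subset W_2,& \dim W_1=1.
\end{array}$$
\end{itemize}
\end{theorem}

For types I and II we put $s=0$. We call $A$ \emph{exceptional} if it is of type III$_3$ and $B\neq0$. Each type contains an arbitrary vector-valued quadratic form, so we do not attempt to bring the data to a canonical form under linear maps.

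We describe a connection by a $V$-valued coframe $\xi$ and the corresponding $\gl(V)$-valued connection form $\omega$. The main result is proved in Section \ref{sec:local}.

\begin{theorem}\label{Thlocal}
Let $(M,\nabla)$ be properly recurrent. Around each point of $M$ the connection has one of the following forms.
\begin{itemize}
\item[1.] If $r\geq2$, there are coordinates $(t,y)\in\Real\times W$ such that
\begin{equation}\label{model}
\xi=h(t)e\,dt+dy+\tfrac12y^2dt,\qquad \omega=A(y)\,dt,
\end{equation}
where $A$ is as in Theorem \ref{Thhol} and $h$ is a non-vanishing function. In this case
\begin{equation}\label{theta}\theta=-\big(h'/h+a(y)+2s(y)\big)dt.\end{equation}
\item[2.] If $\g=\Real E$ and the eigenvalues of $E$ are real, then $W$ may be chosen so that $E|_W=x\otimes w_0$ with $0\neq x\in W^*$, $w_0\in W$, and there are coordinates $(t,y)\in\Real\times W$ such that
$$\xi=e\,dt+dy+Fw_0\,dt,\qquad\omega=F_xE\,dt.$$
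Here $F=F(t,x(y))$ is a function with non-vanishing $F_{xx}$.
\item[3.] If $\g=\Real E$ and $E$ has a non-real eigenvalue, then $\nabla$ is the product of the flat connection on $\Real^{n-2}$ and the connection
$$\nabla\partial_z=\mu F_z\,dz\otimes\partial_z$$
on a domain in $\mathbb C$. Here $\mu\in1+i\Real$, and $F$ is a real function with non-vanishing $F_{z\bar z}$.
\end{itemize}
Conversely, all these connections are torsion-free and recurrent, and they realize all the holonomy algebras of Theorem \ref{Thhol}.
\end{theorem}

Denote by $M(A,h)$ the manifold $I\times W$ with the connection \eqref{model}, where $I$ is the interval on which $h$ is defined. If $X,Y\in W$ are regarded as constant vector fields, then \eqref{model} reads
$$\nabla_XY=0,\qquad\nabla_X\partial_t=yX,\qquad
\nabla_{\partial_t}\partial_t=\Big(\frac{h'}h+a(y)\Big)\Big(\partial_t-\frac12y^2\Big)+hBy+\frac12\,y\,y^2.$$

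In Section \ref{sec:equiv} we determine the remaining freedom in $h$. The line $\Real R_A$ is an invariant up to linear equivalence, so it is enough to compare spaces with the same $A$. Let $N\subset\mathrm{GL}(V)$ be the stabilizer of this line. It consists of the maps $g$ such that $gW=W$ and
$$A(gX)=\chi(g)\,gA(X)g^{-1},\qquad X\in W,$$
for a number $\chi(g)$. Put $\nu(g)=\lambda(ge)$. We write $\{f;\tau\}$ for the Schwarzian derivative of $f$ with respect to $\tau$.

\begin{theorem}\label{Thequiv}
Let $A$ be as in Theorem \ref{Thhol}. Each local isomorphism between $M(A,h)$ and $M(A,\tilde h)$ induces a change $t\mapsto\tilde t$ of the first coordinate. A germ $t\mapsto\tilde t$ arises in this way if and only if
\begin{equation}\label{law}
d\tilde t=\frac{\chi(g)}{m(t)^{2}}\,dt,\qquad \tilde h(\tilde t)=\frac{\ell(t)}{\nu(g)\chi(g)}\,h(t)
\end{equation}
for some $g\in N$ and positive functions $m,\ell$ of the following form:
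\begin{itemize}
\item for type {\rm I}, $m=\ell=1$;
\item for type {\rm II}, $m=1$ and $\ell=\exp(ct)$, $c\in\Real$;
\item for non-exceptional $A$ of type {\rm III}$_\kappa$, $m''=0$ and $\ell=m^{\kappa+2}$;
\item for exceptional $A$, $\ell=m^5$, and $m$ is subject only to the condition
\begin{equation}\label{SS}\tilde S_{\tau\tau}+\tfrac14\tilde S^2=S_{\tau\tau}+\tfrac14S^2,\end{equation}
where $d\tau=|h|^{2/5}dt$, $S=\{t;\tau\}$ and $\tilde S=\{\tilde t;\tau\}$.
\end{itemize}
\end{theorem}

If $r\geq2$, the hyperplane $W$ defines a parallel distribution $\Ww$ on $M$. Section \ref{sec:global} contains the following global classification.

\begin{theorem}\label{Thglobal}
Let $(M,\nabla)$ be properly recurrent and simply connected.
\begin{itemize}
\item[1.] Suppose that $r\geq2$ and that the geodesics tangent to $\Ww$ are complete. Then $(M,\nabla)$ is isomorphic to $I\times W$ with the connection
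\begin{equation}\label{modelb}
\xi=h(t)e\,dt+dy+\big(\tfrac12y^2+b(t)\big)dt,\qquad \omega=A(y)\,dt,
\end{equation}
for an open interval $I$, a non-vanishing function $h$ on $I$ and a map $b:I\to W$.
\item[2.] Suppose that $\nabla$ is geodesically complete, with $r$ arbitrary. Then $M$ is diffeomorphic to $\Real^n$, or it is the affine product of a recurrent 2-sphere and the flat space $\Real^{n-2}$.
\end{itemize}
\end{theorem}

For a Levi-Civita connection the form $\theta$ is closed \cite{Walker}. Wong conjectured that it is closed for every recurrent torsion-free connection with symmetric Ricci tensor; see \cite{Datta} for the statement and a partial result. In Section \ref{sec:wong} we show that this is false.

\begin{theorem}\label{ThWong}
A properly recurrent connection has symmetric Ricci tensor and $d\theta\neq0$ if and only if it is of type {\rm III}$_\kappa$ with $\kappa=-r-1$. Such connections exist on closed manifolds of every dimension $n\geq3$. A properly recurrent connection has non-symmetric Ricci tensor and $d\theta=0$ if and only if it is of type {\rm III}$_{-2}$.
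\end{theorem}

In Section \ref{sec:weyl} we locate the known metric and Weyl examples in the list. The Einstein-Weyl spaces found in \cite{DGS} turn out to be the 3-dimensional exceptional spaces, and Theorem \ref{Thequiv} corrects the description of their moduli.

\section{The holonomy algebra of recurrent connections}\label{sec:hol}

A frame is a linear isomorphism $p:V\to T_oM$, $o\in M$, and $R^p$ denotes the curvature tensor written in this frame. In a parallel frame along a curve $c$, equation \eqref{rec} becomes $(R^p)'=\theta(\dot c)R^p$. Hence $R$ vanishes nowhere, and on a holonomy bundle $R^p$ is a non-zero multiple of a fixed tensor $R_0$, cf.\ \cite{W61}. The holonomy group preserves the line $\Real R_0$, and by the Ambrose-Singer theorem $\g$ is spanned by the values of $R_0$.

As in \cite{Galaev,DGS}, we work with these two properties. Those papers test them against a known list of holonomy algebras. No such list is available here, and we solve the algebraic equations directly. The first step, the use of the second Bianchi identity, is classical \cite{Walker,W62}.

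Call a map $A$ of the form \eqref{defA} \emph{admissible} if there is $s\in W^*$ such that
\begin{equation}\label{adm}
[A(X),A(Y)]-A(XY)=-2s(X)A(Y),\qquad X,Y\in W.
\end{equation}
The tensor $A(X)\cdot R_A$ vanishes on $W\times W$, and
$$(A(X)\cdot R_A)(Y,e)=[A(X),A(Y)]-A(XY)-a(X)A(Y).$$
Thus $A$ is admissible if and only if $A(W)$ preserves $\Real R_A$, and in that case
\begin{equation}\label{rho}A(X)\cdot R_A=-\big(a(X)+2s(X)\big)R_A.\end{equation}

\begin{lem}\label{lemBianchi}
Let $(M,\nabla)$ be properly recurrent. If $r=1$, then $R_0=\Omega\otimes E$, where $\Omega$ is a 2-form whose kernel $K$ has codimension 2, and $EK=0$. If $r\geq2$, then $R_0=R_A$ for an admissible $A$ of rank $r$, and every element of $\mathrm{GL}(V)$ preserving $\Real R_A$ preserves $W$.
\end{lem}

\begin{proof}
Take a base point where $\theta\neq0$, let $\lambda$ be the value of $\theta$ there, and put $W=\ker\lambda$. The second Bianchi identity gives $\lambda\wedge R_0=0$, i.e., $R_0(W,W)=0$. Choose $e$ with $\lambda(e)=1$ and put $A(X)=R_0(X,e)$. Then $\g=A(W)$, and the first Bianchi identity gives $A(X)Y=A(Y)X$ for $X,Y\in W$.

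If $r=1$, then $A=x\otimes E$ with $x\in W^*$. The identity $x(X)EY=x(Y)EX$ shows that $E$ annihilates $K=\ker x$, and $R_0=(x\wedge\lambda)\otimes E$.

Let $r\geq2$. If $\lambda_1\wedge R_0=0$ for a form $\lambda_1$ independent of $\lambda$, then $R_0$ is divisible by $\lambda\wedge\lambda_1$, which forces $r=1$. Therefore $W$ is the only hyperplane on which $R_0$ vanishes, and it is preserved by the stabilizer of $\Real R_0$. In particular $\g W\subset W$. So $A$ has the form \eqref{defA} and is admissible.
\end{proof}

{\bf Proof of Theorem \ref{Thhol}.} We show that the admissible maps of rank at least 2 are, for a suitable choice of $e$, exactly the maps in the list.

The symmetric and skew-symmetric parts of \eqref{adm} are
\begin{align}
A(XY)&=s(X)A(Y)+s(Y)A(X),\label{sym}\\
[A(X),A(Y)]&=s(Y)A(X)-s(X)A(Y).\label{skew}
\end{align}
By \eqref{sym} we have $X(YZ)=s(Y)XZ+s(Z)XY$, so \eqref{skew} holds automatically on $W$. Applied to $e$, it gives $s\wedge a=0$ and
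\begin{equation}\label{eqB}
(a-s)(Y)\,BX-(a-s)(X)\,BY+X(BY)-Y(BX)=0.
\end{equation}
Thus admissibility is equivalent to \eqref{sym}, \eqref{eqB} and $s\wedge a=0$.

Let $K=\ker A$. Then $KW=0$, and $a$, $B$, $s$ vanish on $K$. Equation \eqref{sym} means that
\begin{equation}\label{modK}XY\equiv s(X)Y+s(Y)X\pmod K.\end{equation}
Replacing $e$ by $e+w$, $w\in W$, does not change $A$, $R_A$, $a$ or $s$, and it replaces $B$ by the map
\begin{equation}\label{Bw}B_wX=BX+wX-a(X)w.\end{equation}

{\bf Case 1.} Let $s=0$ and $a=0$. Then \eqref{sym} and \eqref{eqB} are the conditions of type I.

{\bf Case 2.} Let $s=0$ and $a\neq0$. All products lie in $K$, so \eqref{eqB} gives $a(Y)BX\equiv a(X)BY$ modulo $K$. Hence $BX\equiv a(X)w$ for some $w$, and after replacing $e$ by $e+w$ we have $BW\subset K$. Now \eqref{eqB} gives $B=a\otimes k$ with $k\in K$, and replacing $e$ by $e+k$ makes $B=0$. The remaining condition \eqref{sym} defines type II.

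{\bf Case 3.} Let $s\neq0$, so that $a=\kappa s$. Choose $e_2\in W$ with $s(e_2)=1$. Multiplication by $e_2$ vanishes on $K$. By \eqref{modK} it acts on $W/K$ with eigenvalue 1 on $\ker s/K$ and eigenvalue 2 on the class of $e_2$. It is therefore diagonalizable on $W$, with eigenspaces $W_0=K$, $W_1$, $W_2$, and $\ker s=W_0\oplus W_1$. Adding an element of $K$ to $e_2$, we may assume that $W_2=\Real e_2$. Now \eqref{modK} is equivalent to $W_1W_1\subset W_0$.

Write $Be_2=ce_2+b_1+b_0$ with $b_j\in W_j$, and $B|_{W_1}=B_2+B_1+B_0$ with $B_j:W_1\to W_j$. For $X\in W_1$ and $Y=e_2$, the three components of \eqref{eqB} are
\begin{equation}\label{B1}
(\kappa-3)B_2=0,\qquad(\kappa-2)B_1+c\id=0,\qquad(\kappa-1)B_0X+Xb_1=0.
\end{equation}
For $X,Y\in W_1$, its components are
\begin{equation}\label{B2}
s(B_2Y)X=s(B_2X)Y,\qquad X(B_1Y)=Y(B_1X).
\end{equation}
There are no further conditions, since \eqref{eqB} is trivial for $X\in W_0$.

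By \eqref{Bw}, the choice $w=\alpha e_2$ adds $\alpha\id$ to $B_1$. We use it to make $\tr B_1=0$. Then \eqref{B1} gives $c=0$, and $B_1=0$ unless $\kappa=2$. A vector $w\in W_j$, $j=0,1$, adds $(j-\kappa)w$ to $b_j$ and does not affect $c$, $B_1$, $B_2$ or $b_{1-j}$. So we may assume that $b_j=0$ unless $\kappa=j$. The last equation in \eqref{B1} then gives $B_0=0$ if $\kappa\neq1$, and $b_1W_1=0$ if $\kappa=1$. Finally, $B_2\neq0$ requires $\kappa=3$ by \eqref{B1} and $\dim W_1=1$ by \eqref{B2}. This is the list for type III$_\kappa$. Conversely, each entry of that list satisfies \eqref{B1} and \eqref{B2}. \qed

\section{The local form of recurrent connections}\label{sec:local}

Suppose that $\Ww$ is a parallel hyperplane distribution with $R(\Ww,\Ww)=0$. It is integrable, and its leaves are totally geodesic and flat. Let $c(t)$ be a curve transverse to $\Ww$, and let $p(t)$ be a parallel frame along $c$ with $p(W)=\Ww$. Write
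$$\dot c(t)=p(t)\big(h(t)e+b(t)\big),\qquad h(t)\neq0,\quad b(t)\in W.$$
The \emph{Fermi map} of $(c,p)$ is
$$\Phi(t,y)=\exp_{c(t)}p(t)y,\qquad y\in W.$$
We extend $p$ to a frame along $\Phi$ by parallel transport along the rays in $W$. Let $\xi$ and $\omega$ be the corresponding pull-backs of the canonical form and the connection form.

\begin{lem}\label{lemFermi}
The map $\Phi$ is a local diffeomorphism, and $\xi=he\,dt+dy+\beta\,dt$, $\omega=\Psi\,dt$, where $\beta(t,y)\in W$ and $\Psi(t,y)\in\gl(V)$ satisfy
\begin{equation}\label{Fermi}
\partial_X\Psi=hR^p(X,e),\quad\partial_X\beta=\Psi X\quad(X\in W),\qquad\Psi(t,0)=0,\quad\beta(t,0)=b(t).
\end{equation}
\end{lem}

\begin{proof}
The slice $t=\mathrm{const}$ is mapped to a flat totally geodesic leaf by its exponential map, and $R$ vanishes on pairs of vectors tangent to the leaf. So $\omega=0$ and $\xi=dy$ on the slice. Thus $\omega=\Psi dt$ and $\xi=dy+\zeta dt$, with $\Psi(t,0)=0$ and $\zeta(t,0)=he+b$. The structure equations
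$$d\xi+\omega\wedge\xi=0,\qquad d\omega+\omega\wedge\omega=R^p(\xi\,\cdot\,,\xi\,\cdot\,)$$
give $\partial_X\zeta=\Psi X$ and $\partial_X\Psi=R^p(X,\zeta)$. Since $\Psi W\subset W$, the function $\lambda(\zeta)$ does not depend on $y$, and so it equals $h(t)$. This proves \eqref{Fermi} and shows that $\xi$ is a coframe.
\end{proof}

Let $A$ be as in Theorem \ref{Thhol}. We call a frame $p$ \emph{adapted} if $R^p$ is a multiple of $R_A$.

\begin{prop}\label{propFermi}
Let $\nabla$ be recurrent, and let $p$ be a parallel adapted frame along a curve $c$ transverse to $\Ww$. There is a parameter $t$ on $c$, unique up to translation, for which $R^p=h^{-1}R_A$ along $c$. With this parameter, $\Phi^*\nabla$ is given by \eqref{modelb} on the whole domain of $\Phi$.
\end{prop}

\begin{proof}
By recurrence, $R^p=\varphi(t,y)R_A$ with $\varphi\neq0$. The equality $\partial_X\partial_Y\Psi=\partial_Y\partial_X\Psi$ gives $(\partial_X\varphi)A(Y)=(\partial_Y\varphi)A(X)$. Since $A$ has rank at least 2, $\varphi$ does not depend on $y$. The 1-form $\varphi h\,dt$ is independent of the parametrization, and we take its primitive as the new parameter. Then $\varphi h=1$, and \eqref{Fermi} integrates to $\Psi=A(y)$, $\beta=b+\frac12y^2$.
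\end{proof}

\begin{lem}\label{lemsplit}
Let $(M,\nabla)$ be properly recurrent with $r=1$ and $K\cap\im E=0$. Then it is locally the product of a surface and the flat space $\Real^{n-2}$. If $M$ is simply connected and complete, the product is global.
\end{lem}

\begin{proof}
Choose a complement to $K$ that contains $\im E$. The holonomy algebra annihilates both $K$ and the forms vanishing on this complement. On a simply connected domain we obtain parallel vector fields $Z_1,\dots,Z_{n-2}$ and functions $k^j$ with parallel differentials and $Z_ik^j=\delta_i^j$. The fields $Z_i$ commute. Their flows identify the manifold locally with $\Sigma\times\Real^{n-2}$, where $\Sigma$ is a level set of $k$. If $M$ is simply connected and complete, these flows are complete and the identification is global. In product coordinates, the Christoffel symbols with an index from the second factor vanish. The others do not depend on $k$, because $R(Z_i,\cdot)=0$.
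\end{proof}

{\bf Proof of Theorem \ref{Thlocal}.}

{\bf Case 1.} Take an adapted frame $p$ at the given point, and apply Proposition \ref{propFermi} to the geodesic with initial velocity $pe$. Then $b=0$, and we obtain \eqref{model}.

Conversely, let $A$ be admissible. For the forms \eqref{modelb} we have
$$d\xi=(y\,dy)\wedge dt=-\omega\wedge\xi,\qquad d\omega+\omega\wedge\omega=A(dy)\wedge dt.$$
So the connection is torsion-free, and $R=h^{-1}R_A$ in the frame dual to $\xi$. By \eqref{rho},
$$\nabla R=d(h^{-1})\otimes R_A+h^{-1}\omega\cdot R_A=\theta\otimes R$$
with $\theta$ as in \eqref{theta}. The holonomy algebra is then $A(W)$.

{\bf Case 2.} The map induced by $E$ on the plane $V/K$ has an invariant line. Let $W$ be its preimage in $V$. Then $W$ is $\g$-invariant, so it defines a parallel distribution near the given point. We have $R_0=(x\wedge\lambda)\otimes E$ and $E|_W=x\otimes w_0$, where $\ker x=K$. Apply Lemma \ref{lemFermi} on a convex domain, with $c$ a geodesic, $h=1$ and $b=0$. Writing $R^p=\varphi R_0$, we get $\partial_X\Psi=\varphi\,x(X)E$. Hence $\Psi=\psi(t,x)E$ with $\psi_x=\varphi\neq0$. Then $\partial_X\beta=\psi\,x(X)w_0$, so $\beta=F(t,x)w_0$ with $F_x=\psi$.

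Conversely, these forms satisfy $d\xi+\omega\wedge\xi=0$, and their curvature is $F_{xx}R_0$. It is recurrent because
\begin{equation}\label{trE}E\cdot R_0=-(\tr E)R_0.\end{equation}

{\bf Case 3.} Here $E$ is invertible on $V/K$, so Lemma \ref{lemsplit} reduces the problem to a surface. On it, $E$ commutes with a complex structure, which is therefore locally parallel. After scaling, $E$ is multiplication by $i\mu$ with $\operatorname{Re}\mu=1$.

Let $z$ be a holomorphic coordinate. The vector $\nabla_{\partial_{\bar z}}\partial_z=\nabla_{\partial_z}\partial_{\bar z}$ is of both types $(1,0)$ and $(0,1)$, so it vanishes. Thus
$$\nabla\partial_z=\Gamma\,dz\otimes\partial_z,\qquad R\,\partial_z=\Gamma_{\bar z}\,d\bar z\wedge dz\otimes\partial_z.$$
The curvature takes values in $\Real E$ exactly when $\Gamma_{\bar z}/\mu$ is real. Choose a real solution of $F_{z\bar z}=\Gamma_{\bar z}/\mu$. Then $\Gamma-\mu F_z$ is holomorphic, and it is removed by passing to a coordinate $\tilde z$ with $\tilde z''/\tilde z'=\Gamma-\mu F_z$.

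Conversely, the curvature of such a connection is the product of the parallel endomorphism $i\mu$ and an area form, and an area form on a surface is recurrent. \qed

\section{The remaining coordinate freedom and local equivalence}\label{sec:equiv}

Fix $A$ from Theorem \ref{Thhol}, and let $K=\ker A$. For $g\in N$ write
$$ge=\nu(g)\big(e+w(g)\big),\qquad w(g)\in W.$$
The pull-back of $R_A$ by $g$ is $\nu(g)\chi(g)R_A$. The map $g$ preserves $K$, and it preserves $\ker s$ because $A(X^2)=2s(X)A(X)$. Both $\nu$ and $\chi$ are characters of $N$. By \eqref{adm}, $N$ contains $\exp A(X)$, and
\begin{equation}\label{chars}\nu(\exp A(X))=\exp a(X),\qquad\chi(\exp A(X))=\exp 2s(X).\end{equation}
In the exceptional case we define $e_1\in W_1$ by $Be_1=e_2$.

\begin{lem}\label{lemw}
Let $g\in N$ and $w=w(g)$. For type {\rm II}, $w=0$. For non-exceptional $A$ of type {\rm III}$_\kappa$, $s(w)=0$. For exceptional $A$, $w\equiv ze_2+\frac12z^2e_1$ modulo $K$, where $z=s(w)$.
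\end{lem}

\begin{proof}
Applying $A(gX)=\chi gA(X)g^{-1}$ to $ge$, we get $B_w=\chi\nu^{-1}gBg^{-1}$ on $W$.

For type II this gives $B_w=0$, i.e., $wX=a(X)w$ for all $X$. Hence $w\in K$, and then $w=0$.

For non-exceptional $A$ of type III$_\kappa$, the map $B$ preserves $\ker s$ and induces a trace-free map on $\ker s/K$. The same must hold for $B_w$, whose trace on this space is $(r-1)s(w)$.

For exceptional $A$, let $w\equiv ze_2+z_1e_1$. By \eqref{Bw},
\begin{equation}\label{Bwexc}B_we_2\equiv-ze_2-2z_1e_1,\qquad B_we_1\equiv e_2+ze_1\pmod K.\end{equation}
Since $B$ is singular on $W/K$, so is $B_w$. Thus $2z_1=z^2$.
\end{proof}

{\bf Proof of Theorem \ref{Thequiv}.} An isomorphism preserves $\Ww=\ker dt$, so it induces a map $t\mapsto\tilde t$. By means of the coframe $\xi$, we identify the adapted frames at a point of $M(A,h)$ with the elements of $N$. The Fermi map of a curve $(t,y(t))$ with a frame $g(t)$ is
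\begin{equation}\label{slab}(t,Y)\mapsto\big(t,y(t)+g(t)Y\big),\end{equation}
which is bijective on each slice. Isomorphisms commute with Fermi maps. So, by Proposition \ref{propFermi}, every germ of an isomorphism extends to a neighborhood of a whole slice.

Along the axis $y=0$ of $M(A,\tilde h)$ the frame dual to $\xi$ is parallel, and the axis is tangent to $e$. An isomorphism to $M(A,h)$ therefore takes the axis to a curve $(t,y(t))$ with a parallel adapted frame $g(t)$ such that the curve is tangent to $g(t)e$. Conversely, the Fermi map of such a framed curve is an isomorphism from some $M(A,\tilde h)$. By \eqref{model}, these framed curves are the solutions of
\begin{equation}\label{ode}g'=-A(y)g,\qquad y'+\tfrac12y^2=h\,w(g),\end{equation}
with arbitrary initial values $g(t_0)\in N$ and $y(t_0)\in W$. In the frame $g$, the velocity is $(h/\nu)e$ and the curvature is $(\nu\chi/h)R_A$. Proposition \ref{propFermi} gives
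\begin{equation}\label{tilde}d\tilde t=\chi\,dt,\qquad\tilde h=\frac h{\nu\chi}.\end{equation}
From \eqref{ode}, \eqref{chars} and \eqref{Bw} we obtain
\begin{equation}\label{ode2}\nu'=-a(y)\nu,\qquad\chi'=-2s(y)\chi,\qquad w'=-B_wy.\end{equation}
Hence \eqref{law} holds with $g=g(t_0)$ and
$$m=\exp\int_{t_0}^ts(y)\,dt,\qquad\ell=\exp\int_{t_0}^t(a+2s)(y)\,dt.$$
The normalization $m(t_0)=\ell(t_0)=1$ is no restriction in the theorem: by \eqref{chars}, it is achieved by multiplying $g$ by a suitable $\exp A(X)$. It remains to find which functions $m,\ell$ occur.

For type I we have $m=\ell=1$. For type II, Lemma \ref{lemw} and \eqref{ode} show that $a(y)$ is an arbitrary constant. For type III$_\kappa$ we have $\ell=m^{\kappa+2}$, and $\sigma=s(y)=m'/m$ satisfies
\begin{equation}\label{Riccati}m''/m=\sigma'+\sigma^2=h\,s(w).\end{equation}
In the non-exceptional case this is the equation $m''=0$, with $m'(t_0)$ arbitrary.

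Let $A$ be exceptional, and write $y\equiv\sigma e_2+\eta e_1$ modulo $K$. By Lemma \ref{lemw} and \eqref{Bwexc}, equations \eqref{ode} and \eqref{ode2} give the closed system
$$\sigma'+\sigma^2=hz,\qquad z'=\sigma z-\eta,\qquad\eta'+\sigma\eta=\tfrac12hz^2.$$
All initial values of $(\sigma,\eta,z)$ occur for given $\nu(g)$ and $\chi(g)$. Indeed, multiplying $g$ on the left by $\exp(cA(e_1))$ adds $c$ to $z$ and preserves $\nu$ and $\chi$. Put $Z=z/m$. Then $\eta=-mZ'$, and the system is equivalent to
\begin{equation}\label{mZ}m''=hm^2Z,\qquad(m^2Z')'+\tfrac12hm^3Z^2=0.\end{equation}

We regard the first equation as the definition of $Z$ and show that the second one is \eqref{SS}. Write $h=\epsilon m_0^5$ with $\epsilon=\pm1$ and $m_0>0$, and put $m_1=mm_0$. Then $d\tau=m_0^2dt$, and $d\tilde t/d\tau$ is a constant multiple of $m_1^{-2}$. Consequently $\tilde S=-2(m_1)_{\tau\tau}/m_1$, and the chain rule for the Schwarzian derivative gives
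$$\delta:=\tfrac12(S-\tilde S)=m_0^{-4}m''/m=\epsilon m_1Z.$$
The second equation in \eqref{mZ} reads $(m_1^2Z_\tau)_\tau+\frac12\epsilon m_1^3Z^2=0$. Substituting $Z=\epsilon\delta/m_1$, we bring it to the form
$$0=\delta_{\tau\tau}+\tfrac12\delta(\tilde S+\delta)=\tfrac12(S-\tilde S)_{\tau\tau}+\tfrac18(S^2-\tilde S^2).$$
This is \eqref{SS}. \qed

\section{The global form of recurrent connections}\label{sec:global}

We will use the fact that the exponential map of a complete flat torsion-free connection is a universal covering, with affine deck transformations \cite{KN}.

\medskip

{\bf Proof of Theorem \ref{Thglobal}, part 1.} Let $\gamma$ be a geodesic with a parallel adapted frame $p$ and with $\dot\gamma$ proportional to $pe$. By completeness of the leaves, its Fermi map is defined on all of $J\times W$, where $J$ is the parameter interval. It is an affine local diffeomorphism $\Phi:M(A,h)\to M$, and it restricts on each slice to the universal covering of a leaf. We call $\Phi$ a chart with axis $\gamma$.

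By Theorem \ref{Thequiv}, the coordinates $t$ of two charts are locally related by a fractional linear transformation if $A$ is not exceptional. If $A$ is exceptional, \eqref{law} shows that the parameters $\tau$ are related by an affine transformation. In either case the foliation is transversely projective. Since $M$ is simply connected, there is a developing map $M\to\Real P^1$, and it lifts to a submersion
$$D:M\to\Real$$
that is constant on the leaves.

\begin{lem}\label{lemlift}
Let $\Phi$ and $\tilde\Phi$ be charts whose axes $\gamma$ and $\tilde\gamma$ have the same image under $D$. If $\Phi(t_0,y_0)$ lies on $\tilde\gamma$, then the whole of $\tilde\gamma$ lifts under $\Phi$ to a curve $(t,y(t))$, $t\in J$, with $y(t_0)=y_0$.
\end{lem}

\begin{proof}
The map $D$ defines a diffeomorphism $t\mapsto\tilde t$ of the two parameter intervals. Near $t_0$, the curve $\tilde\gamma$ and its frame lift to a solution $(y,g)$ of \eqref{ode}. By \eqref{tilde}, the functions $\chi$ and $\nu$ of this solution are restrictions of smooth non-vanishing functions on $J$. By \eqref{ode2} and \eqref{Riccati}, the functions $a(y)$, $s(y)$ and $s(w)$ also extend smoothly to $J$. Modulo $K$ we have
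$$y'\equiv-s(y)y+hw,\qquad w'\equiv-By-s(w)y-s(y)w+a(y)w.$$
This may now be read as a linear system with coefficients smooth on $J$. Hence $y$ modulo $K$ extends smoothly to $J$. Since $A(y)$ and $y^2$ depend only on $y$ modulo $K$, the first equation in \eqref{ode} extends $g$ to $J$, and the second one extends $y$. Thus the lift has a limit at any endpoint of its domain inside $J$. It can be continued past that point, since $\Phi$ is a local diffeomorphism.
\end{proof}

\emph{The fibers of $D$ are connected.} Let $\Lambda$ be the space of leaves. Each axis defines an open embedding of an interval into $\Lambda$, and $D$ induces a local homeomorphism $\Lambda\to\Real$. Take two leaves with the same value of $D$, and choose axes through them with the same image under $D$. If some leaf meets both axes, then the two given leaves coincide by Lemma \ref{lemlift}. So $\Lambda$ is a connected Hausdorff 1-manifold, and the local homeomorphism $\Lambda\to\Real$ is injective. In particular, the image of a chart is the preimage of an interval under $D$.

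\emph{Each chart is a covering of its image.} Suppose that $\Phi(t_0,Y_1)=\Phi(t_0,Y_2)$. A deck transformation of the slice $t=t_0$ takes $Y_1$ to $Y_2$. Let $y_0$ be the image of $0$ under it. By Lemma \ref{lemlift} with $\tilde\Phi=\Phi$, the axis and its frame lift through $(t_0,y_0)$. The corresponding map \eqref{slab} is a diffeomorphism $f$ of $J\times W$ with $\Phi\circ f=\Phi$, and it extends the chosen deck transformation. Thus the group of such diffeomorphisms acts transitively on each fiber of the local diffeomorphism $\Phi$. It acts freely because $J\times W$ is connected, and so $\Phi$ is a covering.

Cover the interval $D(M)$ by a locally finite chain of images of axes $\gamma_i$, in which only consecutive members overlap. On an overlap we have $\gamma_{i+1}=\Phi_i(t,y(t))$. Multiplying $y(t)$ by a cut-off function joins $\gamma_i$ to $\gamma_{i+1}$. In this way we obtain a transverse curve $c$ that meets each leaf exactly once. Choose a parallel adapted frame along $c$, and let $\Phi_c:I\times W\to M$ be its Fermi map. Over the image of each chart, $\Phi_c$ differs from the chart by a diffeomorphism of the form \eqref{slab}, up to a change of parameter. Hence $\Phi_c$ is a covering of $M$, and it is a diffeomorphism since $M$ is simply connected. Proposition \ref{propFermi} gives \eqref{modelb}. \qed

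\medskip

{\bf Proof of Theorem \ref{Thglobal}, part 2.} For $r\geq2$ the claim follows from part 1. Let $r=1$. If $K\cap\im E=0$, it follows from Lemma \ref{lemsplit}, since a simply connected surface is a plane or a sphere.

Otherwise $K+\im E$ is contained in a hyperplane $W=\ker\lambda$, and $R_0(W,W)=0$. The form $\lambda$ is annihilated by $\g$, so it defines a parallel 1-form $du$ on $M$. On the holonomy bundle $P$, the standard horizontal vector field corresponding to $e$ is complete, and the derivative of $u$ along it equals 1. Its flow gives $P\cong\Real\times P|_{L}$ for each level set $L$ of $u$ in $M$. In particular $L$ is connected, and the inclusion $P|_L\subset P$ induces an isomorphism of fundamental groups. The two bundles have the same connected structure group, so their homotopy sequences give $\pi_1(L)\cong\pi_1(M)=1$.

Each level set is therefore a simply connected complete flat leaf. The Fermi map of a complete transverse geodesic is then a bijective local diffeomorphism $\Real\times W\to M$. \qed

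\section{The Ricci tensor and Wong's conjecture}\label{sec:wong}

{\bf Proof of Theorem \ref{ThWong}.} By the first Bianchi identity, the Ricci tensor is symmetric if and only if the 2-form $\tr R$ vanishes. The Ricci identity gives $R(X,Y)\cdot R=d\theta(X,Y)R$. If $r=1$, then \eqref{trE} shows that $d\theta=-\tr R$, so the two conditions are equivalent.

Let $r\geq2$. By \eqref{modK} we have $\tr A(X)=a(X)+(r+1)s(X)$. Together with \eqref{theta} this gives
$$\tr R=\big(a+(r+1)s\big)(dy)\wedge dt,\qquad d\theta=-(a+2s)(dy)\wedge dt.$$
Exactly one of these forms vanishes if and only if $s\neq0$ and $\kappa\in\{-r-1,-2\}$. This proves both characterizations. The case $\kappa=-2$ is realized by any non-constant $h$.

For a compact example take type III$_{-3}$ with $W_0=0$, $W_1=\Real e_1$ and $h=1$. On the domain $\sigma=s(y)>0$ write $y=\sigma(e_2+xe_1)$, and use $(t,\sigma,x)$ as coordinates. Then $\theta=\sigma\,dt$. In the frame
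$$Z_1=\sigma^{-1}\partial_t-\sigma\partial_\sigma,\qquad Z_2=\sigma\partial_\sigma,\qquad Z_3=\sigma\partial_x,$$
the connection \eqref{model} takes the form
\begin{gather*}
\nabla Z_1=-\Big(3\theta+\frac{d\sigma}\sigma\Big)\otimes Z_1,\qquad
\nabla Z_3=\Big(\theta+2\frac{d\sigma}\sigma\Big)\otimes Z_3,\\
\nabla Z_2=\Big(2\theta+\frac{d\sigma}\sigma\Big)\otimes Z_2+\frac{dx}\sigma\otimes Z_3.
\end{gather*}
The frame and the coefficient forms are invariant under the transformations
$$(t,\sigma,x)\mapsto(\alpha t+c_1,\ \sigma/\alpha,\ x/\alpha+c_2),\qquad\alpha>0,\quad c_1,c_2\in\Real.$$
These form the group $\mathrm{Sol}$, acting simply transitively. The quotient by a cocompact lattice is a hyperbolic torus bundle over the circle. It carries a recurrent connection with symmetric Ricci tensor, and $d\theta=d\sigma\wedge dt$ vanishes nowhere. Products with flat tori give examples for all $n\geq3$. \qed

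\section{Metric, Weyl and Einstein-Weyl connections}\label{sec:weyl}

Let $V=\Real e\oplus U\oplus\Real k$ carry a scalar product for which $e,k$ are null and orthogonal to $U$, and $\langle e,k\rangle=1$. Let $B$ be self-adjoint on $U$, let $Bk=0$, and put $XY=-\langle BX,Y\rangle k$ on $W=U\oplus\Real k$. These data are of type I, and they give the recurrent plane waves of \cite{Walker}.

The Lorentzian Weyl connections of dimension $n\geq4$ from \cite{DGS} are of type III$_1$, with $B=0$, $\dim W_0=1$ and a definite product $W_1\times W_1\to W_0$. Their function $\psi$ is our coordinate $t$, written as a function of a primitive of $|h|^{2/3}dt$. For these data Theorem \ref{Thequiv} recovers the affine and fractional linear transformations found there.

In dimension 3 we obtain a new statement. It is proved in \cite{DGS} that a non-closed recurrent Lorentzian Weyl structure is Einstein-Weyl exactly when $n=3$ and $r=2$. The holonomy algebra is then $\Real(2\id+p\wedge q)\ltimes\Real\,p\wedge e_1$, in the Witt basis $p,e_1,q$ used there. A Weyl structure is given by a metric $g$ and a 1-form $\omega_g$ with $\nabla g=-2\omega_g\otimes g$.

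\begin{cor}
Every non-closed recurrent Lorentzian Einstein-Weyl structure is locally given by
\begin{equation}\label{EW}
g=2\,du\,dv+dx^2+\big(2fvx+\tfrac13f^2x^4-\tfrac23f'x^3\big)du^2,\qquad\omega_g=2fx\,du,
\end{equation}
with one non-vanishing function $f(u)$. Put $dt=f\,du$, $d\tau=|f|^{-2/5}dt$ and $S=\{t;\tau\}$. Two such structures are locally equivalent if and only if their quartic differentials
$$\big(S_{\tau\tau}+\tfrac14S^2\big)d\tau^4$$
are locally related by an affine change of $\tau$.
\end{cor}

\begin{proof}
The connection is not locally symmetric \cite{DGS}, and its holonomy algebra is non-abelian. By \eqref{skew} it is of type III, with $W_0=0$ and $\dim W_1=1$. The derived algebra $A(W_1)$ is spanned by an endomorphism of rank 2. This requires $s(BW_1)\neq0$, so $A$ is exceptional.

Let $\xi^0,\xi^2,\xi^1$ be the components of $\xi$ in our basis $e,e_2,e_1$. The quadratic forms annihilated by $A(e_1)$ are spanned by $(\xi^0)^2$ and $g=(\xi^2)^2-2\xi^0\xi^1$. These two forms have different weights under $A(e_2)$. So $[g]$ is the only parallel Lorentzian conformal class, and affine equivalence is the same as equivalence of Weyl structures.

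Write $y=xe_2+\eta e_1$, $du=h\,dt$ and $f=1/h$. Then
$$g=(dx+fx^2du)^2-2\,du\,(d\eta+fx\eta\,du),\qquad\omega_g=2fx\,du,$$
and the substitution $v=\frac13fx^3-\eta$ gives \eqref{EW}.

The group $N$ contains $\operatorname{diag}(\nu,\chi,\chi^2/\nu)$ for all $\nu,\chi\neq0$. Therefore \eqref{law} with $\ell=m^5$ holds for some element of $N$ and some $m$ exactly when $\tilde\tau$ is an affine function of $\tau$. In that case \eqref{SS} is the equality of the two quartic differentials.
\end{proof}

The normal form in \cite{DGS} is \eqref{EW} with $a(u)=2f(u)$ and an additional term $c(u)x\,du^2$. The corollary shows that this term can always be removed. The equivalence of pairs $(a,c)$ is thus coarser than the action of the 4-dimensional group obtained in \cite{DGS}, where the computation allows only constant conformal factors.

\end{document}
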